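\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand\zz{\mathbb{Z}}
\newcommand\kk{\mathbb{K}}
\newcommand\eps{\varepsilon}

\title{Newton Polygons of Sums of a Bounded Number of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koiran, Portier, Tavenas and Thomass\'e proved that the Newton polygon of a sum of $k$ products of $m$ polynomials, each with at most $t$ monomials, has $O(kt^{2m/3})$ edges. We show that the exponent $2m/3$ is optimal over every field, even when the number of products is bounded: $kt^{2m/3-\eps}$ edges occur as soon as $k$ and $t$ exceed constants depending on $m$ and $\eps$. In particular, their $\tau$-conjecture fails in every characteristic. We deduce that no bound of the form $F(m)t^{O(1)}$ holds for $f_1\cdots f_m+1$, which answers one of their questions. Finally, we improve the upper bound by a factor exponential in $m/t$.
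\end{abstract}

\section{Introduction}

Let $f\in\kk[X,Y]$ be a sum of $k$ products of $m$ polynomials with at most $t$ monomials each. The $\tau$-conjecture for Newton polygons~\cite{KPTT}, a bivariate relative of the real $\tau$-conjecture~\cite{Koi}, asserts that the number of edges of the Newton polygon of $f$ is polynomial in $kmt$. It was shown in~\cite{KPTT} that a much weaker bound would imply a lower bound for the permanent. The same paper derives from~\cite{EPRS} the unconditional bound $O(kt^{2m/3})$, valid over any field. It ends by asking whether the special case $f_1\cdots f_m+1$ admits a bound $2^{O(m)}t^{O(1)}$.

Frijio~\cite{Fri} has recently disproved the conjecture in characteristic $0$. He obtains $2^n$ edges with $\log(kmt)=O(n/(\log n)^{1/4})$, using a separation identity for tensor contractions. A related identity appears in~\cite{SAT}, and subexponential circuits over $\zz$ for sums of products of local factors are given in~\cite{Ring}. In Frijio's example $k$ tends to infinity with $t$. It therefore leaves room for a bound such as $F(k,m)\,t$, with $F$ an arbitrary function.

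In this paper we rule out every such bound. With $k$ and $m$ constant, the number of edges can be $t^{2m/3-\eps}$, and the same integer identity works over all fields. The main difficulty is to pass from a subexponential number of products to a bounded number. We start, as in Winograd's inner product algorithm~\cite{Win}, from
$$\sum_i P_iQ_i=\Big(\sum_iP_i\Big)\Big(\sum_iQ_i\Big)-\sum_{i\neq i'}P_iQ_{i'}.$$
If the variables are shared between $P_i$ and $Q_i$ in a way prescribed by the $i$-th word of an error-correcting code, each cross term misses many variables. We show how to create this situation, and how to iterate it until the remainder is sparse.

\subsection*{Organization of the paper}

The results are stated in Section~\ref{polygons}. Section~\ref{narrow} gives a characteristic-free form of the separation phenomenon of~\cite{SAT,Ring,Fri}; the identity behind it is proved in the appendix. Section~\ref{reduce}, which is the core of the paper, reduces the number of products to a constant. In Section~\ref{proof} we apply this reduction to a set of rational points on a parabola, and then treat $f_1\cdots f_m+1$. Section~\ref{upper} contains the new upper bound. We close with two problems that we could not solve.

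\section{Newton Polygons}\label{polygons}

The Newton polygon of $f\in\kk[X,Y]$ is the convex hull of the exponent pairs of its monomials. Let $E_\kk(k,m,t)$ be its largest possible number of edges when
\begin{equation}\label{sps}
f=\sum_{i=1}^k\prod_{j=1}^m f_{ij}
\end{equation}
and each $f_{ij}\in\kk[X,Y]$ has at most $t$ monomials. Theorem~6 of~\cite{KPTT} states that $E_\kk(k,m,t)=O(kt^{2m/3})$ for $m\geq2$.

\begin{theorem}\label{main}
For every $m\geq2$ and $\eps>0$ there are constants $k_0$ and $t_0$ such that
$$E_\kk(k,m,t)\geq k\,t^{2m/3-\eps}$$
for every field $\kk$, every $k\geq k_0$ and every $t\geq t_0$.
\end{theorem}

Thus no bound $F(k,m)\,t^{O(1)}$ holds in any characteristic. This applies in particular to the bound $2^{O(m)}(kt)^{O(1)}$, proposed in~\cite{KPTT} as a route to the permanent. At the price of a larger $m$, a single product suffices.

\begin{theorem}\label{plusone}
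Let $\kk$ be algebraically closed and let $C>0$. There is an $m$ such that, for all large $t$, some polynomial $f_1\cdots f_m+1$ with at most $t$ monomials in each $f_j$ has a Newton polygon with at least $t^C$ edges.
\end{theorem}

When $m$ is large compared with $t$, the bound of~\cite{KPTT} is no longer optimal.

\begin{theorem}\label{long}
For all fields and all $m,t\geq2$ we have $E_\kk(k,m,t)=O(k\,t^{2m/3}e^{-m/(17t)})$, with an absolute implied constant.
\end{theorem}

Below, $[\,\cdot\,]$ denotes the indicator of a condition, and $\log$ is in base $2$.

\section{Narrow Functions}\label{narrow}

Let $\Phi$ be an integer-valued function of finitely many bits. Its \emph{width} is the least integer $\sigma\geq1$ such that $\Phi$ is a sum of at most $2^\sigma$ terms, each a product of integer-valued functions (\emph{tables}) on pairwise disjoint sets of at most $\sigma$ bits. Fixing bits, or summing over them, does not increase the width. If $2^\sigma$ functions $\Phi_\lambda$ have width at most $\sigma$, then both $\sum_\lambda\Phi_\lambda$ and the function $(\lambda,x)\mapsto\Phi_\lambda(x)$ have width at most $2\sigma$.

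\paragraph{Convention.} Most of our statements say that \emph{narrow} input yields \emph{narrow} output. This has the following meaning. Fix the constants of the statement, including a constant $A$ such that the input functions depend on at most $An$ bits. For every \emph{threshold} $\eps>0$ there is a threshold $\delta>0$ such that, for $n$ large, input of width at most $\delta n$ yields output of width at most $\eps n$. A quantity is \emph{bounded} if it has an upper bound depending only on the constants and on $\eps$.

Such statements can be chained by choosing the thresholds from last to first. In each of our chains, the number of steps and the values of $A$ are fixed before the thresholds of that chain are chosen.

\medskip

The elements of $G=(\zz/r)^\kappa$ will be called \emph{nodes}, and we put $K=|G|$. The \emph{$i$-th colour} of a node, or of a bit placed at that node, is its $i$-th coordinate.

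\begin{lemma}\label{wires}
Let $r\geq2$ and $\eta>0$. There is a $\kappa$ with the following property. Let $E=G\times G\times\{1,\dots,w\}$, with $w$ large, and $N=|E|$. For each \emph{wire} $e=(u,v,j)\in E$ place a bit $y_e$ at $u$ and a bit $z_e$ at $v$. Then
$$\prod_{e\in E}[y_e=z_e]=\sum_{i=1}^\kappa\sum_\lambda\prod_{a\in\zz/r}F_{i\lambda a},$$
where $\lambda$ takes at most $2^{\eta N}$ values, and the integer-valued function $F_{i\lambda a}$ has width $o(N)$ and depends only on the bits whose $i$-th colour is $a$.
\end{lemma}

The proof is in the appendix.

\begin{lemma}\label{sep}
Let $r\geq2$ and $\eta>0$. There is a $\kappa$ such that the following holds for large $N$. Let $\Phi,\Psi$ be functions of a set of at most $N$ bits, of width at most $\sigma\leq\min(N/K,\eta N/4)$. Place these bits on $G$ in any way with at most $2N/K$ bits per node. Then
\begin{equation}\label{sepeq}
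\Phi\Psi=\sum_{i=1}^\kappa\sum_\lambda\prod_{a\in\zz/r}\Phi_{i\lambda a},
\end{equation}
where $\lambda$ takes at most $2^{\eta N}$ values and $\Phi_{i\lambda a}$ depends only on the bits whose $i$-th colour is $a$. Moreover, $\Phi_{i\lambda a}$ is obtained by summing over some bits in a product of two functions of at most $19N$ bits, both of width at most $\sigma+o(N)$.
\end{lemma}

\begin{proof}
Take $\kappa$ from Lemma~\ref{wires} with $\eta/18$ in place of $\eta$. Expand $\Phi\Psi$ into at most $2^{\eta N/2}$ products of tables, and consider one of them. Each bit enters at most two tables. Place the tables greedily so that each node receives tables with at most $2N/K+\sigma\leq3N/K$ inputs in total.

We connect each bit to its tables in two hops, as in~\cite{VB}. The connections form a bipartite multigraph between two copies of $G$, of maximum degree at most $4N/K$. By K\H{o}nig's theorem it is a union of $\lceil4N/K\rceil$ matchings. Assign the matchings evenly to the nodes, and route each connection through the node of its matching. Each ordered pair of nodes then carries at most $w=8N/K^2+O(1)$ hops, and $wK^2\leq9N$.

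Our product of tables is now the sum over all $y,z$ of $\prod_e[y_e=z_e]$ times a product of local tables on disjoint sets of bits. These are the original tables, which now read bits $z_e$; tables copying an input bit onto its wires; tables copying the end of a first hop onto the start of the second; and tables forcing both ends of unused wires to $0$. Each local table sits at a single node. Apply Lemma~\ref{wires}, and let $\Phi_{i\lambda a}$ be the product of $F_{i\lambda a}$ with the local tables of colour $a$, summed over the $y_e,z_e$ of that colour.
\end{proof}

\begin{lemma}\label{closure}
A product of two narrow functions is narrow. Furthermore, if $\Phi$ is narrow, $\Psi=1$ and $\eta$ is small enough in terms of the output threshold, then the functions $(\lambda,x)\mapsto\Phi_{i\lambda a}(x)$ in~\eqref{sepeq} are narrow.
\end{lemma}

\begin{proof}
Each factor in~\eqref{sepeq} depends on at most $2N/r$ bits. The first claim follows by taking $N=\lceil An\rceil$, $r$ large and $\eta$ small. By the first claim and the last sentence of Lemma~\ref{sep}, each $\Phi_{i\lambda a}$ is narrow. Since $\lambda$ takes at most $2^{\eta N}$ values, the second claim follows.
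\end{proof}

The next proof uses the two-level evaluation scheme of~\cite[Section~2]{Fri}.

\begin{lemma}\label{arith}
For a fixed $\Pi\in\zz[x_1,\dots,x_\nu]$, the function $[\Pi(x_1,\dots,x_\nu)=0]$ of $\nu$ nonnegative $n$-bit integers has width $o(n)$.
\end{lemma}

\begin{proof}
Put $h=\lfloor n^{1/4}\rfloor$, $B=2^{\lceil n/h^2\rceil}$ and $T=B^h$. Base $B$ expansion gives $x_j=\bar x_j(T)$, where $\bar x_j=\sum_{p<h}B^px_j^{(p)}(Z)$ and each $x_j^{(p)}$ has degree less than $h$ and coefficients in $[0,B)$. We have $\Pi(x)=0$ if and only if
\begin{equation}\label{carry}
\Pi(\bar x_1,\dots,\bar x_\nu)=(Z-T)R(Z)
\end{equation}
for some $R\in\zz[Z]$. This $R$ is unique and has degree $O(h)$. Its coefficients are no larger in absolute value than the largest one on the left, hence are $B^{O(h)}$. After adding a fixed offset to them, expand $R$ in the same way into $O(h)$ polynomials $R^{(p)}$.

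It suffices to check~\eqref{carry} at the first $O(h)$ integers $u\geq0$. Introduce as new bits the coefficients of the $R^{(p)}$ and all values $x_j^{(p)}(u)$, $R^{(p)}(u)$. Each value has $O(n/h^2)$ bits, so there are $O(n)$ new bits. Correctness of the values is a product of one table for each $p$. Identity~\eqref{carry} is a product of one table for each $u$. Both products have width $O(n/h)$. Multiply them using Lemma~\ref{closure}, and sum over the new bits.
\end{proof}

Consequently, any fixed condition on $O(n)$-bit integers built from sums, products, integer quotients and comparisons has width $o(n)$. Indeed, we can introduce the intermediate results, which are unique, and sum over them.

\section{Reducing the Number of Products}\label{reduce}

A \emph{family} assigns a polynomial with integer coefficients to each value of some bits. These bits are of two kinds: \emph{parameter bits}, and \emph{label bits}, the latter being partitioned into blocks called \emph{labels}. Exponents are written in binary. A family is \emph{narrow}, with threshold $\delta$, if each label has at most $\delta n$ bits and the coefficient has width at most $\delta n$ as a function of the parameter, label and exponent bits.

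Our polynomials have either $n$ variables and bounded individual degrees, or one variable and degree $2^{O(n)}$. By Section~\ref{narrow}, narrowness is preserved by products, by sums over parameter bits, and by substituting $1$ for variables.

A product $PQ$ of two families \emph{respects the labels} if the labels can be divided into two \emph{sides}, with $P$ depending only on the first side and $Q$ only on the second. Both factors may depend on all parameter bits.

\subsection{A remainder with fewer variables}

Fix $r=2s+1\geq5$ and $B=2^b$ with $b\geq1$. Divide the variables $W_1,\dots,W_n$ into \emph{groups} of $r$ consecutive variables, and number the positions in each group by $\zz/r$. A product $PQ$ is \emph{split} if each group has a position $a$, its \emph{centre}, such that within that group $P$ involves only positions $a,\dots,a+s$ and $Q$ only positions $a-s,\dots,a$. Centres do not depend on the parameter or label bits. A polynomial is \emph{thin} if its total degree is at most $Bn$ and each of its monomials involves at most $49n/50$ variables.

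\begin{proposition}\label{thin}
Let $C$ be a narrow family of degree less than $B$ in each of $W_1,\dots,W_n$, where $n$ is divisible by a suitable constant. Then
\begin{equation}\label{S}
C=\sum_{l=1}^kP_lQ_l+H,
\end{equation}
where $k$ is bounded, the families $P_l,Q_l,H$ are narrow, $H$ is thin, $P_l$ and $Q_l$ have total degree at most $Bn/2$, and each product is split and respects the labels. If there are $L$ label bits, each side has at most $L/2+(L+n)/r$ bits.
\end{proposition}

We shall also use a \emph{rotated form} of~\eqref{S}. Take a word $\gamma\in(\zz/r)^{n/r}$ as an additional parameter. Permute the variables of each group $v$ cyclically by $-\gamma_v$, apply~\eqref{S}, and permute back. These permutations are described by tables of bounded size, so they preserve narrowness. We obtain $C=\sum_lP_l^\gamma Q_l^\gamma+H^\gamma$ with the same properties, except that the centre of group $v$ has moved by $\gamma_v$.

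\begin{proof}[Proof of Proposition~\ref{thin}]
Put $D=500r^22^r(b+1)$. For $0\leq j\leq D$ and $n$ divisible by $Dr^{j+1}$, say that $C$ has \emph{level $j$} if $C=\mu C^*$, where $C^*$ is a narrow family in the first $jn/D$ variables and $\mu$ is a narrow family of monomials in the other variables, independent of the labels. The individual degrees are still less than $B$. Rotations preserve the level. We prove two statements by induction on $j$.
\begin{itemize}
\item[$(S_j)$] Families of level $j$ have a decomposition~\eqref{S}, with no bound claimed on the sizes of the sides.
\item[$(F_j)$] Let $C(i)$ have level $j$, where $i$ is a part of the parameter with at most $n/(500r)$ bits. Then
\begin{equation}\label{F}
[i=i']\,C(i)=\sum_{l=1}^kP_l(i)Q_l(i')+H(i,i'),
\end{equation}
where $k$ is bounded, all families are narrow, $H$ is thin, $P_l$ and $Q_l$ have total degree at most $Bn/2$, and the products respect the labels.
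\end{itemize}
Individual degrees will at most double from one level to the next, so exponent vectors have $O(n)$ bits throughout.

\emph{Proof of $(S_0)$.} Here $C^*$ is a scalar function. Write $\mu=\mu'\mu''$ as a split product with all centres $0$, dividing the exponent of each centre as evenly as possible. Both degrees are at most $(sB+B/2)n/r=Bn/2$. Take $P_1=\mu'C^*$, $Q_1=\mu''$ and $H=0$.

\emph{$(S_j)$ implies $(F_j)$.} By the Gilbert--Varshamov bound there is a binary linear code of length $\lfloor\sqrt{n/r}\rfloor$, rate at least $1/20$ and relative distance at least $1/3$. Its tensor square, padded with zeros, encodes $i$ by a word $\phi(i)\in\{0,1\}^{n/r}$, with minimum distance at least $n/(10r)$. Encoding acts first on rows and then on columns, so the graph of $\phi$ is narrow by Lemma~\ref{closure}.

Use the rotated form of $(S_j)$ with $\gamma=s\phi(i)$. This gives $C(i)=\sum_lP_l(i)Q_l(i)+H(i)$. Equation~\eqref{F} holds with $H(i,i)=H(i)$ and
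$$H(i,i')=-\sum_lP_l(i)Q_l(i')\qquad(i\neq i').$$
Consider a group where $\phi(i)$ and $\phi(i')$ differ. The positions avoided by $P_l(i)$ and by $Q_l(i')$ are the intervals $[a-s,a-1]$ and $[a'+1,a'+s]$, with $a-a'=\pm s$. They have at least $s-1\geq r/5$ common elements modulo $r$. Hence $P_l(i)Q_l(i')$ avoids at least $n/50$ variables, and $H(i,i')$ is thin.

\emph{$(F_{j-1})$ implies $(S_j)$.} We apply Lemmas~\ref{sep} and~\ref{closure} to the coefficient function of $C^*$, with $\eta$ so small that $\lambda$ has at most $n/D$ bits. Assign the groups $v$ to nodes $u(v)$ in cyclic order. Place the variable in position $a$ of group $v$, with its exponent bits if it occurs in $C^*$, at the node $u(v)+(a,\dots,a)$. Spread the parameter bits evenly, and spread the labels greedily without cutting any of them. For small $\delta$ this placement satisfies the hypothesis of Lemma~\ref{sep}. For each of the $\kappa$ colourings, the colours in a group are its positions up to a cyclic shift.

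Next, expand the factors in~\eqref{sepeq} into monomials with respect to the variables with indices in $((j-1)n/D,\,jn/D]$, and append their exponents to $\lambda$. Distribute $\mu$ among the colours. Then $C$ is a sum of $\kappa$ expressions of the form
$$\sum_{\lambda\in\{0,1\}^\ell}\ \prod_{a\in\zz/r}C_a(\lambda),\qquad \ell=(b+1)n/D.$$
Here $C_a$ involves only the variables and labels of colour $a$. It is a family of level $j-1$ in these $n/r$ variables, with $\lambda$ as part of its parameter.

We treat each expression in rounds $a=0,\dots,r-1$. Before round $a$ it has the form $\sum_i\prod_{c}T_c(i)$, where $i$ has $2^a\ell$ bits and $T_c$ involves only the variables and labels of colour $c$. For $c<a$ the factor $T_c$ is thin in its $n/r$ variables. For $c\geq a$ it is $C_c$ evaluated at a subword of $i$. Since $2^a\ell\leq n/(500r^2)$, we may apply $(F_{j-1})$ to $T_a$. Put $T^+=T_{a+1}\cdots T_{a+s}$ and $T^-=T_{a-s}\cdots T_{a-1}$. Multiplying~\eqref{F} by $T^+(i)T^-(i')$ and summing over $i,i'$ gives
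\begin{multline*}
\sum_i\prod_cT_c(i)=\sum_l\Big(\sum_iP_l(i)T^+(i)\Big)\Big(\sum_{i'}Q_l(i')T^-(i')\Big)\\
+\sum_{i,i'}H(i,i')\,T^+(i)\,T^-(i').
\end{multline*}
The products on the first line are split and respect the labels. Their factors are narrow and have degree at most $Bn/(2r)+sBn/r=Bn/2$. The last sum has the form required for the next round, with index $(i,i')$. After $r$ rounds all factors $T_c$ are thin, so the remaining sum is thin. This proves $(S_j)$.

Every narrow family has level $D$, so $(S_D)$ gives~\eqref{S}. In the last step each side lies within $s+1$ colours, and each node holds at most $L/K+\delta n$ label bits. A side therefore has at most $(s+1)L/r+K\delta n\leq L/2+(L+n)/r$ bits.
\end{proof}

\subsection{A remainder with few monomials}

\begin{proposition}\label{few}
Fix $0<\beta<1$. Let $C(x)\in\zz[W]$ be a narrow family of degree less than $2^n$, with $L$ label bits $x$ and no parameter. Then
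$$C=\sum_{l=1}^kP_lQ_l+H,$$
where $k$ is bounded, the families $P_l,Q_l,H$ are narrow and of degree less than $2^{2n}$, and each product respects the labels, with at most $L/2+n$ bits on each side. Altogether, at most $2^{3\beta n}$ powers of $W$ occur in the polynomials $H(x)$.
\end{proposition}

\begin{proof}
Put $J=\lceil2/\beta\rceil$ and $c=4^{-J}\beta/50$, and fix an odd integer $r\geq\max(J/c,A+2)$. For $U\subseteq\{0,\dots,n-1\}$ write $\|U\|=|U|/n$.

A \emph{term with support $U$} is a family $W^\omega C'$, where $\omega$ is a fixed integer and the binary expansions of the exponents of $C'$ have ones only at positions in $U$. A list of terms is \emph{narrow}, with threshold $\delta$, if it has at most $2^{\delta n}$ terms, each $C'$ is narrow with this threshold, and each support is a union of aligned intervals of length $r^{\lceil1/\delta\rceil}$. After increasing $n$ by a bounded amount, $C$ is a narrow list with one term. We prove the following.

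\medskip
\noindent\emph{Claim. Let $\beta\leq u\leq1$. The sum of a narrow list with all $\|U\|\leq u$ equals a bounded number of products of the required kind, plus the sum of a narrow list with all $\|U\|\leq u-c$.}
\medskip

Applying the claim at most $\lceil 1/c\rceil$ times leaves at most $2^{\beta n}$ terms, each with at most $2^{\beta n}$ possible exponents. This proves the proposition. The claim itself takes $J-1$ rounds.

\emph{One round.} Consider a narrow list of terms $W^{\omega_e}C_e$ with $\|U_e\|\leq u'$, where $u'\geq\beta$. Let $\eps$ be the output threshold, which we may assume small, and put $b=r^{\lceil1/\eps\rceil}$. Cut the $n$ positions into \emph{digits} of $b$ positions and groups of $r$ digits. For small $\delta$, each $U_e$ is a union of groups.

Introduce a variable for each digit of $U_e$, standing for $W^{2^i}$, where $i$ is the first position of the digit. Add unused variables so that every $C_e$ has the same number $n'=\min(u',1)n/b+O(1)$ of variables. With $e$ as parameter, the $C_e$ form a narrow family of individual degree less than $B=2^b$. Apply the rotated form of Proposition~\ref{thin}, select a word $\gamma_e$ for each $e$, and set the unused variables to $1$. We get $C_e=\sum_lP_{le}Q_{le}+H_e$, and hence
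\begin{multline}\label{round}
\sum_eW^{\omega_e}C_e=\sum_l\Big(\sum_eW^{\omega_e}P_{le}\Big)\Big(\sum_eQ_{le}\Big)+\sum_eW^{\omega_e}H_e\\
-\sum_l\sum_{e<e'}W^{\omega_e}P_{le}Q_{le'}-\sum_l\sum_{e>e'}W^{\omega_e}P_{le}Q_{le'}.
\end{multline}
Let $U_{le}^+$ and $U_{le}^-$ be the unions of the digits allowed in $P_{le}$ and in $Q_{le}$. We call them \emph{halves} of $U_e$. Each has measure at most $u'/2+1/(2r)$.

All polynomials here have total degree at most $Bn'$ in the digit variables. So the vector of quotients of their exponents by $B$ takes at most $4^{n'}$ values. Fixing this vector, and absorbing it in $\omega$, cuts $W^{\omega_e}P_{le}Q_{le'}$ into terms with support $U_{le}^+\cup U_{le'}^-$. We call $e$ and $e'$ the \emph{parents} of these terms. If we also fix the set of nonzero remainders, $W^{\omega_e}H_e$ is cut into at most $8^{n'}$ terms whose supports have measure at most $49u'/50+o(1)$.

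Since $2^{2\delta n}8^{n'}\leq2^{\eps n}$, the $H_e$ give a narrow list, which we set aside. For each $l$, the two sums on the second line of~\eqref{round} give two narrow lists. These boundedly many lists are processed \emph{separately} in the next round.

The factors on the first line of~\eqref{round} are likewise sums of narrow lists. They are narrow families in $W$, because adding $\omega$ to an exponent preserves narrowness by Lemma~\ref{arith}. The sides have at most $L/2+(L+n')/r\leq L/2+n$ bits. A round increases $\omega$ by at most $n2^n$, so all degrees stay below $2^{2n}$.

It remains to select the words $\gamma_e$. Choose them independently and uniformly. Fix $l$, at most $J$ distinct indices $e$, and one half of each $U_e$. The measure of the union of these halves is a sum of independent contributions from the $n/(rb)$ groups. By Hoeffding's inequality, it exceeds its expectation by $1/(2r)$ with probability at most $\exp(-n/(2r^3b))$. There are only $O(2^{J\delta n})$ such events, so for small $\delta$ we can avoid all of them.

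A position lying in $\nu\geq1$ of the chosen sets $U_e$ is covered with probability
$$1-\Big(\frac12-\frac1{2r}\Big)^\nu\leq\frac{\nu+1}4+\frac1{2r}.$$
Therefore halves of at most $J$ distinct terms always satisfy
\begin{equation}\label{halves}
\Big\|\bigcup_eU_{le}^{\pm}\Big\|\leq\frac14\sum_e\|U_e\|+\frac14\Big\|\bigcup_eU_e\Big\|+\frac1r.
\end{equation}

\emph{Progress.} Put $u_i=u+i/r$. After $i$ rounds all supports in the lists being processed have measure at most $u_i$. We show that any $J-i$ terms of one such list, not necessarily distinct, satisfy
\begin{equation}\label{inv}
\Big\|\bigcup U\Big\|\leq(J-i)u_i-4^{-i}\beta .
\end{equation}
For $i=0$ the right-hand side is at least $1$. Assume~\eqref{inv} for $i$, and take $j=J-i-1$ terms of one of the new lists, say one with $e<e'$. Their union is covered by $2j$ halves.

If two of the terms have the same first parent or the same second parent, then $2j-1$ halves suffice. The measure is then at most $ju_{i+1}-u_i/2$, which is small enough.

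Otherwise, the $j$ second parents and the smallest first parent are $j+1$ distinct indices. By~\eqref{halves} and~\eqref{inv}, the corresponding $j+1$ halves have a union of measure at most $(j+1)u_i/2-4^{-i-1}\beta+1/r$. Adding the other $j-1$ halves gives at most $ju_{i+1}-4^{-i-1}\beta$. This proves~\eqref{inv}.

For $i=J-1$ we find that every support has measure at most $u+c-4^{1-J}\beta\leq u-c$. The terms set aside have measure at most $49(u+c)/50+o(1)\leq u-c$. Merging all the lists proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{main}, and a Single Product}\label{proof}

We first construct a Minkowski sum with many points on a parabola. Fix $g\geq2$ and let $T=2^\ell$ be large. Divide the primes in $[T,2T)$ into $g$ classes $\mathcal P_1,\dots,\mathcal P_g$ of nearly equal size. For $j=1,\dots,g$, the $j$-th label is a triple of integers $x_j=(p_j,a_j,c_j)$ with
$$T\leq p_j<2T,\qquad0\leq a_j<2T,\qquad0\leq c_j<2^{g+3}T.$$
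There are $N=g(3\ell+g+4)$ label bits in all. Put
$$z_j=\Big(\frac{a_j}{p_j},\ \frac{a_j^2}{p_j^2}+\frac{c_j}{p_j}\Big),\qquad\xi=\sum_j\frac{a_j}{p_j}.$$
Call $x=(x_1,\dots,x_g)$ \emph{good} if $p_j\in\mathcal P_j$ and $0<a_j<p_j$ for all $j$, if $c_j<p_j$ for $j\geq2$, and if $\sum_jz_j=(\xi,\xi^2+g)$. With $M=2^{2N}$ and $(E_j,E_j')=\lfloor Mz_j\rfloor$, rounded in each coordinate, define
$$\Theta=\sum_{x\text{ good}}\ \prod_{j=1}^gX^{E_j}Y^{E_j'}.$$

\begin{lemma}\label{parabola}
As $\ell\to\infty$, the polynomial $\Theta$ has $2^{(2/3-o(1))N}$ monomials. Each has coefficient $1$ and is the unique minimizer on the support of $\Theta$ of a linear form $(\alpha,\alpha')\mapsto\alpha'-2\xi\alpha$.
\end{lemma}

\begin{proof}
The last condition for $x$ to be good reads
$$\sum_j\frac{c_j}{p_j}=g+2\sum_{i<j}\frac{a_ia_j}{p_ip_j}.$$
Given admissible $p_j$ and $a_j$, the Chinese remainder theorem determines $c_2,\dots,c_g$. Then $c_1$ is determined, and it is an integer between $0$ and $(g^2+g)p_1$. By Chebyshev's estimates for primes, the number of good $x$ is $T^{2g-o(1)}=2^{(2/3-o(1))N}$.

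The denominator of $\xi$ is exactly $p_1\cdots p_g$, so $\xi$ determines all the $p_j$ and $a_j$. Distinct good tuples thus have $|\xi-\xi'|\geq(2T)^{-2g}$. Before rounding, the form $\alpha'-2\xi\alpha$ is larger at the point of $\xi'$ than at the point of $\xi$ by $M(\xi-\xi')^2\geq T^{2g}$. Rounding changes this difference by only $O(g^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix integers $d$ and $R$, to be chosen at the end, and put $n=\lceil N/R\rceil$. For large $\ell$ we have $E_j,E_j'<2^{3N}$ for all values of the labels. Expanding these integers in base $2^n$ gives
$$X^{E_j}Y^{E_j'}=\prod_{i=1}^{6R}\mu_i^{\,e_{ji}(x_j)},\qquad0\leq e_{ji}<2^n,$$
where the $\mu_i$ are fixed monomials. We shall remove the $\mu_i$ one at a time.

A polynomial is \emph{at stage $i$} if it has the form $\sum_x\Psi(x)\prod_jm_j(x_j)$, with $\Psi$ narrow and with short labels of two types. An \emph{old} label is one of $x_1,\dots,x_g$ and contributes the monomial $m_j=\prod_{i'\geq i}\mu_{i'}^{e_{ji'}(x_j)}$. A \emph{new} label contributes a monomial depending arbitrarily on its value. Here ``short'' means at most $\delta n$ bits, where $\delta$ is the threshold for stage $i$. The \emph{size} is the total number $L$ of label bits. Such a polynomial has at most $2^L$ monomials.

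Given a polynomial at stage $i\leq6R$, consider the family
$$C(x)=\Psi(x)\,W^{\sum_je_{ji}(x_j)},$$
where the sum is over the old labels present. It is narrow by Lemmas~\ref{closure} and~\ref{arith}, and has degree less than $2^{2n}$. Apply Proposition~\ref{few} with $2n$ in place of $n$. Substitute $W=\mu_i$, multiply by the remaining monomials of the labels, and sum over $x$. Because the products respect the labels, our polynomial becomes
\begin{equation}\label{step}
\sum_{l=1}^kf_lg_l+h.
\end{equation}

In $f_l$ and $g_l$ we regard the $4n$ bits of the exponent of $W$ as new one-bit labels. These polynomials are then at stage $i+1$ and have size at most $L/2+6n$. In $h$ we add one new label enumerating the at most $2^{6\beta n}$ powers of $W$ that occur. We choose $\beta$ so small that this label has at most $n/R$ bits, and that $h$ meets the threshold for stage $i+1$.

Starting from $\Theta$, apply~\eqref{step} recursively. Stop a branch when it has passed $d$ times to a factor $f_l$ or $g_l$, or when it reaches stage $6R+1$. In the first case the size is at most $N/2^d+18n$. In the second case the old labels contribute the monomial $1$, and there are at most $(4d+6)n$ new label bits. Hence $\Theta$ is a sum of a bounded number $k_1$ of products of at most $2^d$ polynomials in $\zz[X,Y]$, each having at most $2^{N/2^d+(4d+18)n}$ monomials.

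Let us check that the recursion can start. Its depth is at most $6R$ and all sizes are $O((R+d)n)$. So $k_1$ and the threshold $\delta$ for stage $1$ depend only on $d$ and $R$. The indicator of the good tuples is the product of one table for each label and of an arithmetic condition. Choose $g$ large in terms of $\delta$, so that the labels, of $N/g$ bits each, are short enough. Then let $\ell\to\infty$. By Lemmas~\ref{closure} and~\ref{arith}, $\Theta$ is at stage $1$.

Now gather the factors of each product into $m$ batches of at most $\lceil2^d/m\rceil$ factors. This puts $\Theta$ in the form~\eqref{sps}, with $k_1$ products and
$$\log t\leq\frac Nm+\frac N{2^d}+2^d(4d+18)n.$$
Taking $d$ and then $R$ large makes the right-hand side at most $(1/m+\eps')N$, for any given $\eps'>0$. Consecutive values of $N$ differ by $3g$. So for every large $t$, Lemma~\ref{parabola} provides $t^{2m/3-\eps/2}$ vertices if $\eps'$ is small enough. The identity is over $\zz$ and the coefficients of $\Theta$ equal $1$, so this holds over every field.

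Finally, for $k\geq k_0=k_1$ add up the $\lfloor k/k_1\rfloor$ polynomials
$$X^{hM}Y^{h^2M}\,\Theta(XY^{2h},Y),\qquad h=0,2g,4g,\dots$$
Each has a representation with the same parameters as $\Theta$. Before rounding, its exponents are the points $M(\xi+h,(\xi+h)^2+g)$. The form $\alpha'-2(\xi+h)\alpha$ still singles out the corresponding monomial. Within one copy this is Lemma~\ref{parabola}. Against a copy $h'\neq h$ the margin is at least $M(h-h')^2/4$, while rounding contributes $O(g|h-h'|)$. We obtain at least $\lfloor k/k_1\rfloor t^{2m/3-\eps/2}\geq kt^{2m/3-\eps}$ vertices, and as many edges.
\end{proof}

To pass to a single product we use the roots-of-unity device of Kumar~\cite{Kum}, with a Frobenius twist in positive characteristic.

\begin{proof}[Proof of Theorem~\ref{plusone}]
Choose $r\geq2$ with $2r/3>C+1$. The preceding proof gives $\Theta=\sum_{l\leq k}f_{l1}\cdots f_{lr}$, with $k$ constant, at most $\tau$ monomials in each factor, and at least $\tau^{C+1}$ vertices as in Lemma~\ref{parabola}. Let $q=1$ in characteristic $0$ and $q=p$ in characteristic $p$. Put $d=1+q+\dots+q^{r-1}$, which is nonzero in $\kk$.

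The monomial $\prod_ju_j^{q^{j-1}}$ occurs in $(u_1+\dots+u_r)^d$. Its coefficient is $r!$ in characteristic $0$, and is $1$ in characteristic $p$, where this power equals $\prod_{i<r}\sum_ju_j^{p^i}$. As $\kk$ is infinite, interpolation expresses the monomial as a linear combination of $d$-th powers of linear forms in the $u_j$. Substitute $u_j=f_{lj}^{q^{r-j}}$, which has at most $\tau$ monomials. Summing over $l$ and absorbing the scalars, we get
$$\Theta^{q^{r-1}}=\sum_{i=1}^{k'}w_i^d,$$
where $k'$ is constant and each $w_i$ has at most $r\tau$ monomials. The Newton polygon of the left-hand side is a dilate of that of $\Theta$. For an integer $L$ we have
$$1-\prod_{i=1}^{k'}\prod_{\zeta^d=1}(1-\zeta Y^Lw_i)=1-\prod_{i=1}^{k'}(1-Y^{dL}w_i^d)=Y^{dL}\big(\Theta^{q^{r-1}}+Y^{dL}S\big),$$
where $S$ is a polynomial whose degree in $X$ is bounded independently of $L$. For large $L$, the forms of Lemma~\ref{parabola} are not minimized on the monomials of $Y^{dL}S$, so all our vertices survive. The product has $m=dk'$ factors, each with at most $r\tau+1$ monomials. Change the sign of one factor and take $\tau=\lfloor(t-1)/r\rfloor$.
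\end{proof}

\section{An Upper Bound for Long Products}\label{upper}

The bound of~\cite{EPRS} used in~\cite{KPTT} comes from the Szemer\'edi--Trotter theorem for translates of a convex curve. We need the following form of it (see~\cite{Sze}): if $\Gamma$ is the graph of a strictly convex or concave function and $A,B$ are finite planar sets, then the number of pairs $(a,b)\in A\times B$ with $a+b\in\Gamma$ is $O(|A|^{2/3}|B|^{2/3}+|A|+|B|)$. We gain by arranging that every vertex is counted many times.

\begin{proof}[Proof of Theorem~\ref{long}]
Each vertex of the Newton polygon of~\eqref{sps} lies in one of $k$ Minkowski sums $P_1+\dots+P_m$, where we may assume $|P_j|=t$. It suffices to bound the number $V$ of points in convex position in one such sum. Fix a representation $\sum_jp_j$ of each of them. After a small perturbation, the $mt$ points of the $P_j$ are linearly independent over $\mathbb Q$, and at least $V/2$ of the chosen sums lie on a curve $\Gamma$ as above.

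Put $h=\lfloor m/2\rfloor$, $I_1=\{1,\dots,h\}$ and $I_2=\{h+1,\dots,2h\}$. Let
$$w=\Big\lfloor\frac{h(t-1)}{et^2}\Big\rfloor,\qquad R=\binom hw(t-1)^w\geq(et^2)^w.$$
Let $D_i$ be the set of sums of $w$ nonzero differences $p_j'-p_j$, with $p_j,p_j'\in P_j$, taken over $w$ distinct indices $j\in I_i$. Thus $|D_i|=t^wR$. Define
$$A=\sum_{j\notin I_2}P_j-D_2,\qquad B=\sum_{j\in I_2}P_j-D_1.$$
With $Z=t^{h+w}R$ we have $|B|\leq Z$ and $|A|\leq t^{m-2h}Z$.

Write a chosen sum as $s_1+s_2$, where $s_2$ is the part indexed by $I_2$. There are $R$ ways to change $w$ summands indexed by $I_i$, and each adds some $d_i\in D_i$ to $s_i$. Then $(s_1+d_1-d_2,\ s_2+d_2-d_1)$ is a pair in $A\times B$ with sum $s_1+s_2$. By linear independence all these pairs are distinct. Since $Z\geq t\geq t^{m-2h}$, the incidence bound gives $VR^2=O((t^{m-2h}Z^2)^{2/3})$. Hence
$$V=O\big(t^{2m/3}(t^{2w}/R)^{2/3}\big)=O(t^{2m/3}e^{-2w/3}).$$
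Finally $w\geq m/(4et)-2$ and $6e<17$.
\end{proof}

\section{Final Remarks}

Theorem~\ref{main} determines the exponent of $t$ for each fixed $m$, in the limit of a large constant $k$. Two natural strengthenings remain open.
\begin{enumerate}
\item Our constant $k_0$ is very large and depends on $m$ and $\eps$. We do not know whether the exponent $2m/3$ is reached with $k=2$. In particular, we have not improved the bound $O(t^{4/3})$ for $fg+1$, nor found a superlinear example.
\item Theorem~1 of~\cite{KPTT} assumes the bound $2^{(m+\log kt)^c}$ for some $c<2$. Theorem~\ref{main} refutes it for $c\leq1$ in every characteristic; in characteristic $0$ this already follows from~\cite{Fri}. We have not decided the range $1<c<2$. A counterexample by the present route would seem to need a polynomial saving in the exponent of Lemma~\ref{wires}.
\end{enumerate}

{\small
\begin{thebibliography}{99}
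\bibitem{Alm} J.~Alman. Kronecker products, low-depth circuits, and matrix rigidity. \emph{Proc. STOC}, 2021.
\bibitem{AW} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. \emph{Proc. STOC}, 2017.
\bibitem{SAT} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, Hexagon 2610.00577, 2026 (cited after~\cite{Fri}).
\bibitem{EPRS} F.~Eisenbrand, J.~Pach, T.~Rothvo\ss{} and N.~B.~Sopher. Convexly independent subsets of the Minkowski sum of planar point sets. \emph{Electron. J. Combin.} 15, N8, 2008.
\bibitem{Fri} D.~Frijio. A disproof of the $\tau$-conjecture for Newton polygons. arXiv:2612.49731.
\bibitem{Koi} P.~Koiran. Shallow circuits with high-powered inputs. \emph{Proc. ICS}, 309--320, 2011.
\bibitem{KPTT} P.~Koiran, N.~Portier, S.~Tavenas and S.~Thomass\'e. A $\tau$-conjecture for Newton polygons. \emph{Found. Comput. Math.} 15, 185--197, 2015. arXiv:1308.2286.
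\bibitem{Kum} M.~Kumar. On the power of border of depth-3 arithmetic circuits. \emph{ACM Trans. Comput. Theory} 12, 2020.
\bibitem{Ring} A refutation of \#ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699.
\bibitem{Sze} L.~Sz\'ekely. Crossing numbers and hard Erd\H{o}s problems in discrete geometry. \emph{Combin. Probab. Comput.} 6, 353--358, 1997.
\bibitem{VB} L.~Valiant and G.~Brebner. Universal schemes for parallel communication. \emph{Proc. STOC}, 1981.
\bibitem{Win} S.~Winograd. A new algorithm for inner product. \emph{IEEE Trans. Comput.} C-17, 693--694, 1968.
\end{thebibliography}
}

\appendix
\section*{Appendix: proof of Lemma~\ref{wires}}

As in~\cite[Lemma~3.1]{Fri}, we deform the product of equalities into a polynomial whose low-order coefficients have small rank. Our deformation uses determinants and needs no division. It rests on the non-rigidity of Kronecker products~\cite{AW,Alm}.

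Call a $G\times G$ matrix \emph{$\Delta$-short} if its $(u,v)$ entry vanishes whenever the Hamming distance between $u$ and $v$ exceeds $\Delta$. Put $\Delta=6r^2\kappa^{2/3}$.

\begin{lemma}\label{short}
For a suitable choice of signs of its nonzero entries, the permutation matrix of any translation of $G$ is the sum of a $\Delta$-short integer matrix and an integer matrix of rank at most $3r^2\kappa^{-1/3}K$.
\end{lemma}

\begin{proof}
Each cyclic shift of $\zz/r$ is the product of an initial segment of one fixed sequence of $(r-1)^2$ transpositions. Moreover,
$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
So, up to signs, a translation matrix is a product of at most $3r^2$ matrices of the form $\bigotimes_{i=1}^\kappa(\mathrm{Id}+\epsilon_i\mathbf e_{aa'})$. Here $\epsilon_i\in\{0,\pm1\}$, and the matrix unit $\mathbf e_{aa'}$, with $a\neq a'$, is the same for all $i$.

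If the $(u,v)$ entry of such a factor is nonzero, then $v$ arises from $u$ by changing some letters $a$ into $a'$. Their distance is thus the difference between their numbers of letters $a$. By Chebyshev's inequality, this number is within $\kappa^{2/3}$ of $\kappa/r$ for all but $\kappa^{-1/3}K/4$ nodes. Replacing the exceptional rows and columns by zero leaves a $2\kappa^{2/3}$-short matrix, and changes the factor by a matrix of rank at most $\kappa^{-1/3}K$. When the factors are multiplied, both the distances and the ranks at most add up.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{wires}]
Consider matrices whose rows are indexed by the bits $y_e$ and whose columns are indexed by the bits $z_e$. Let $I$ and $J$ be the sets of rows and columns whose bits equal $1$. Write $M[I,J]$ for the corresponding minor of $M$, taken to be $0$ if $|I|\neq|J|$. If $M$ is diagonal with entries $\pm1$, then
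$$\prod_e[y_e=z_e]=M[I,J]^2.$$

Group the wires $(u,v,j)$ into \emph{sheets} according to $(v-u,j)$. On each sheet, index rows and columns by the nodes where they sit; then $M$ is a signed translation. By Lemma~\ref{short} we can choose the signs so that $M=S+L$, where $S$ is block diagonal with a $\Delta$-short block for each sheet, and $L$ has rank at most $\rho=3r^2\kappa^{-1/3}N$.

Introduce indeterminates $\zeta_1,\dots,\zeta_\kappa$. Multiply each entry of $S$, in a row at $u$ and a column at $v$, by $\prod_{i:u_i\neq v_i}\zeta_i$. Call the result $S(\zeta)$, and put $M(\zeta)=S(\zeta)+L$. The polynomial $M(\zeta)[I,J]^2$ has total degree at most $2N\Delta$. Our function is the sum of its coefficients, of which there are $N^{O(1)}$. It suffices to decompose each coefficient.

Fix a monomial $\zeta^\alpha$ of degree at most $2N\Delta$, and an index $i$ with $\alpha_i\leq2N\Delta/\kappa$. Write $M(\zeta)=B+C$, where $B$ is $S(\zeta)$ at $\zeta_i=0$. The matrix $B$ is block diagonal, with one block for each sheet and each value of the $i$-th colour. Reorder rows and columns to make these blocks contiguous; this does not affect squared minors. The Laplace expansion of the determinant of a sum gives
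\begin{equation}\label{laplace}
M(\zeta)[I,J]=\sum_{\substack{I'\subseteq I,\ J'\subseteq J\\|I'|=|J'|}}(-1)^{\pi(I',I)+\pi(J',J)}\,C[I',J']\;B[I\setminus I',J\setminus J'],
\end{equation}
where $\pi(I',I)=\#\{(e',e)\in I'\times I:e\leq e'\}$.

For fixed $I'$ and $J'$, the sign and the conditions $I'\subseteq I$, $J'\subseteq J$ are products of functions of single bits. The minor of $C$ does not depend on the bits. The minor of $B$ is the product of the minors of its blocks.

Since $C\equiv L$ modulo $\zeta_i$, the minor $C[I',J']$ is divisible by $\zeta_i^{|I'|-\rho}$ when $|I'|>\rho$ (rounding $\rho$ down). So only sets of size at most
$$\rho+\alpha_i\leq\theta N,\qquad\theta=15r^2\kappa^{-1/3},$$
contribute to the coefficient of $\zeta^\alpha$ in the square of~\eqref{laplace}. That square involves four such sets. Each choice of them contributes a fixed polynomial in $\zeta$ times a product $\prod_aF_a$, where $F_a$ is a $\zz[\zeta]$-valued function of the bits of colour $a$. There are $N^{O(1)}$ ways to distribute $\zeta^\alpha$ among these $r+1$ factors. The total number of terms is therefore at most
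$$N^{O(1)}\Big(\sum_{j\leq\theta N}\binom Nj\Big)^4,$$
which is at most $2^{\eta N}$ if $\kappa$, and then $N$, is large enough.

Finally, $F_a$ is a product over the sheets of functions of at most $2K$ bits each. Gather the sheets into $O(\sqrt N)$ batches of $O(\sqrt N)$ bits. A coefficient of $F_a$ is a sum, over the $N^{O(\sqrt N)}$ ways of distributing its monomial among the batches, of products of one table per batch. Its width is thus $O(\sqrt N\log N)=o(N)$.
\end{proof}

\end{document}
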